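\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\pslc}{{\mathrm{PSL}_2(\mathbb{C})}}
\newcommand{\cp}{\mathbb{C}\mathrm{P}^1}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Circular polygons and monodromy]{Circular polygons and the monodromy of\\ $\cp$-structures on punctured surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gupta determined the representations of a punctured-surface group into $\pslc$ that are monodromies of projective structures whose singularities are regular and not apparent. We give a short, self-contained proof of his theorem. The developing map is drawn on a single fundamental polygon, which is found by a cut-and-paste argument, and a conformal coordinate at each puncture is then written down. The proof does not use Fock--Goncharov coordinates, pleated planes, or the theorems of Allegretti--Bridgeland.
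\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be the complement of $k\geq 1$ points in a closed oriented surface of genus $g$, where $2-2g-k<0$, and put $\Pi=\pi_1(S)$. Write $\mathcal{P}_g(k)$ for the set of marked $\cp$-structures on $S$ whose Schwarzian derivative has at worst a double pole at every puncture (see \S\ref{mero}). A puncture with trivial monodromy is an \textit{apparent singularity}, and the structures that have none form a subset $\mathcal{P}^\circ_g(k)$. The purpose of this note is to give an elementary proof of the following description of the image of the monodromy map
\[
\Phi:\mathcal{P}^\circ_g(k)\to \mathrm{Hom}(\Pi,\pslc)/\pslc .
\]

\begin{thm}[Gupta \cite{Gup}]\label{thm1}
The conjugacy class of $\rho:\Pi\to\pslc$ lies in the image of $\Phi$ exactly when $\rho$ is non-degenerate and no peripheral monodromy of $\rho$ is the identity.
\end{thm}

A \textit{peripheral monodromy} is the $\rho$-image of a simple loop around a puncture. The representation $\rho$ is \textit{degenerate} if $\rho(\Pi)$ preserves a set $F\subset\cp$ such that either
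\begin{itemize}
\item[(a)] $F$ is one point, and every peripheral monodromy is parabolic or the identity, or
\item[(b)] $F$ is a pair of points, and every peripheral monodromy fixes both.
\end{itemize}

\medskip

For punctured spheres the problem goes back to Poincar\'e \cite{Poi}. Gallo, Kapovich and Marden \cite{GKM} solved it for closed surfaces and asked about the punctured case. Gupta's answer rests on two theorems of Allegretti and Bridgeland. The first \cite[Theorem 6.1]{AB} gives the necessity of the condition. The second \cite[Theorem 9.1]{AB} provides a signed ideal triangulation on which the cross-ratio coordinates of Fock and Goncharov \cite{FoG} are defined. From these coordinates Gupta builds a pleated plane in $\mathbb{H}^3$, straightens it, grafts the resulting hyperbolic surface, and examines its cusps and its geodesic boundaries in turn.

The simplest proof we know of in the literature is that of Faraco and Gupta \cite[\S3]{FaG}. It passes directly from the pleated plane to a developing map, but it still quotes both theorems of Allegretti--Bridgeland. Ghosh and Gupta \cite{GG} later derived the first of these from a grafting theorem for meromorphic structures. A different construction, due to Nascimento \cite{Nas}, allows extra branch points.

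\medskip

\textit{About the proof.} Necessity is a count of the zeros and poles of $df$ or $df/f$, where $f$ is the developing map. For sufficiency we use a \textit{framing}, that is, an equivariant map from the lifts of the punctures to $\cp$. A non-degenerate representation has a framing with at least three values (Lemma \ref{frame}), so it is enough to show:

\begin{thm}\label{thm2}
If $\rho$ has a framing that takes at least three values, then $\rho$ is the monodromy of a structure in $\mathcal{P}_g(k)$.
\end{thm}

This statement is also contained in \cite{GG}. Our proof has three steps. In Step 1 we find a fundamental polygon such that the framing separates the two ends of each side. A single cut-and-paste move does this, in place of \cite[Theorem 9.1]{AB}. In Step 2 we send the sides to circular arcs, and fill in the polygon with round disks and lunes. In Step 3 we treat the punctures. Since we use whole disks instead of ideal triangles, every corner has a positive angle. As a result, one formula gives a conformal coordinate at the puncture and the exact form of the developing map there, whatever the type of the monodromy.

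Several of the ideas are borrowed. Framings come from \cite{FoG}. Changing the framing, and minimizing the number of ``bad'' edges, are both taken from \cite[\S9]{AB}, where the minimization is over triangulations and uses flips. The insertion of lunes is Thurston's grafting, as used in \cite{Gup,FaG}. Gluing the sides of an immersed polygon is classical (see \cite{Poi,Hej}), and circular triangles are used on the thrice-punctured sphere in \cite{BBCR}. The local models in Step 3 are those of Fuchs and Schwarz \cite[Chapter IX]{SG}, and Ch\'eritat and Tahar \cite{CT} also uniformize an end glued from sectors by inverting an explicit model. Finally, the count of zeros and poles adapts the standard proof that a closed affine surface is a torus (see \cite{Gun}). Our contribution is the argument of Step 1, and an arrangement of the construction in which every step has a short and complete proof.

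\smallskip

The construction also recovers Gupta's result on the fibers of $\Phi$:

\begin{thm}[\cite{Gup}]\label{thm3}
Every non-empty fiber of $\Phi$ is infinite.
\end{thm}

We do not consider poles of order greater than two.

\section{Preliminaries}

\subsection{Meromorphic projective structures}\label{mero}

A $\cp$-structure on $S$ with monodromy $\rho$ is given by a \textit{developing map}: an orientation-preserving local homeomorphism $f:\widetilde S\to\cp$ on the universal cover, with $f\circ\gamma=\rho(\gamma)\circ f$ for all $\gamma\in\Pi$. It gives $S$ a complex structure for which $f$ is holomorphic. The structure belongs to $\mathcal{P}_g(k)$ if each puncture has a neighborhood biholomorphic to $\{0<|z|<\epsilon\}$, with the puncture at $z=0$, in which the Schwarzian derivative
\[
\mathcal{S}(f)=\left(\frac{f''}{f'}\right)'-\frac12\left(\frac{f''}{f'}\right)^2
\]
has at worst a double pole at $0$. Neither this condition nor the coefficient of $z^{-2}$ depends on the coordinate $z$.

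For the necessity in Theorem \ref{thm1} we need two classical facts about such a puncture (see \cite[\S15.3]{Ince} and \cite[Chapter IX]{SG}). First, $f=y_1/y_2$, where $y_1,y_2$ are multivalued holomorphic solutions of $y''+\frac12\mathcal{S}(f)y=0$ with $y_1'y_2-y_1y_2'=1$. Second, by Fuchs' theorem, each solution is $O(|z|^{-N})$ for some $N$ as $z\to0$ with bounded argument.

\subsection{Fundamental polygons}

Use an auxiliary complete hyperbolic metric of finite area on $S$ to identify $\widetilde S$ with the hyperbolic plane. Let $F_\infty$ be the set of points of the ideal boundary that lie over the punctures. It consists of $k$ orbits of $\Pi$, and the stabilizer of each of its points is generated by a loop around the corresponding puncture.

A \textit{fundamental polygon} is an ideal polygon $P$, with finitely many vertices, all in $F_\infty$, that is a fundamental domain for $\Pi$. One is obtained by cutting $S$ into a disk along disjoint geodesics that run between cusps. We include the vertices in $P$, so that it is a closed disk. Its translates are called \textit{tiles}. Every point of $F_\infty$ is a vertex of a tile, and any two tiles are joined by a chain of tiles in which neighbors share a side. The sides of $P$ come in pairs $\ell\neq\gamma\ell$, where $\gamma P$ is the tile across $\gamma\ell$.

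\subsection{Framings}

A \textit{framing} of $\rho$ is a $\rho$-equivariant map $\beta:F_\infty\to\cp$. To specify one, we pick a point in each orbit and send it to any fixed point of the corresponding peripheral monodromy. In particular framings exist, and every fixed point of a peripheral monodromy is a value of some framing.

\begin{lem}\label{frame}
A non-degenerate representation has a framing with at least three values.
\end{lem}

\begin{proof}
Suppose that $\rho$ has no such framing. If some framing has exactly two values, they form an invariant pair. Each peripheral monodromy fixes one of them, hence both, and (b) holds. Otherwise all framings are constant, so every fixed point of a peripheral monodromy is fixed by all of $\rho(\Pi)$. Then (b) holds if some peripheral monodromy has more than one fixed point, and (a) holds if none does.
\end{proof}

\section{Proofs of Theorems \ref{thm1}--\ref{thm3}}

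In Steps 1--3 we fix a representation $\rho$ and a framing $\beta$ with at least three values.

\subsection{Step 1: choosing the polygon}

Call a geodesic with ends $v,v'\in F_\infty$ \textit{bad} if $\beta(v)=\beta(v')$. This property is $\Pi$-invariant.

\begin{prop}\label{prop1}
There is a fundamental polygon $P$ with no bad side, and $\beta$ takes at least three values on its vertices.
\end{prop}

\begin{proof}
Choose $P$ with as few bad sides as possible, and suppose that the paired sides $\ell,\gamma\ell$ are bad. A diagonal $d$ separating them cuts $P$ into polygons $P_1\supset\ell$ and $P_2\supset\gamma\ell$. Then $\gamma P_1\cup P_2$ is a fundamental polygon in which the pair $d,\gamma d$ has replaced the pair $\ell,\gamma\ell$, the other sides being unchanged up to the action of $\Pi$. By minimality, $d$ is bad.

Deleting the interiors of $\ell$ and $\gamma\ell$ splits $\partial P$ into two components. Each vertex of one is joined to each vertex of the other by $\ell$, by $\gamma\ell$, or by a diagonal separating them. All these geodesics are bad, so $\beta$ is constant on the vertices of $P$, and hence on those of each tile. Since neighboring tiles share vertices, $\beta$ is constant, a contradiction.

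Thus $P$ has no bad side. If $\beta$ took only two values on $P$, it would take two on each tile. Neighboring tiles would have the same two, namely those at the ends of their common side. Then $\beta$ would take only two values in all, again a contradiction.
\end{proof}

\subsection{Step 2: constructing the developing map}

A circular arc in $\cp$ will always have two distinct endpoints. Two different circular arcs with the same endpoints form a Jordan curve, as one sees by moving the endpoints to $0$ and $\infty$.

\begin{defn}
A \textit{lune} is either of the two closed domains bounded by such a curve, and its vertices are the two endpoints. A \textit{piece} is a lune, or a closed round disk with three boundary points marked as vertices.
\end{defn}

\begin{prop}\label{prop2}
Let $Q$ be an oriented closed disk whose boundary is divided into sides by $n$ vertices. Suppose that $f:\partial Q\to\cp$ maps each closed side homeomorphically onto a circular arc, and takes at least three values on the vertices. Then $Q$ can be cut along arcs joining its vertices into finitely many triangles and bigons, called \emph{cells}, and $f$ can be extended over $Q$, so that each cell is mapped onto a piece by an orientation-preserving homeomorphism taking vertices to vertices.
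\end{prop}

\begin{proof}
Suppose first that $n=3$. The images of the vertices lie on a circle and divide it into three arcs. For a side $\ell$, let $a_\ell$ be the one with the same endpoints as $f(\ell)$. Whenever $f(\ell)\neq a_\ell$, cut off a bigon by an arc parallel to $\ell$, and map this arc homeomorphically onto $a_\ell$. The boundary of each cell now maps homeomorphically onto a circle or onto the boundary of a lune. Extend $f$ to a homeomorphism from the cell onto the domain on the left of this oriented curve.

For $n\geq4$ it suffices to find a diagonal whose ends have different values, such that each of the two halves of $Q$ has at least three values on its vertices. We can then map the diagonal onto any circular arc joining the values at its ends, and use induction. If some value is taken at only one vertex, any diagonal from that vertex will do, since each half contains a side that does not end there. Otherwise, choose three consecutive vertices with distinct values. These exist, since if not the values would alternate between two points. Cut off the middle vertex. Its value is also taken at another vertex, so the remaining polygon retains all the values.
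\end{proof}

Now let $P$ be as in Proposition \ref{prop1}, and put $f=\beta$ on its vertices. For each pair of sides $\ell,\gamma\ell$, let $f$ map $\ell$ homeomorphically onto a circular arc joining the values at its ends, and put $f=\rho(\gamma)\circ f\circ\gamma^{-1}$ on $\gamma\ell$. Extend $f$ over $P$ by Proposition \ref{prop2}, and then extend both $f$ and the cells equivariantly to all tiles.

All vertices are ideal, so a point of $\widetilde S$ lies either inside a cell or on a side common to two cells. In the second case the two cells are mapped locally to opposite sides of the image arc, because $f$ preserves orientation on both. Hence $f:\widetilde S\to\cp$ is an orientation-preserving local homeomorphism, and it defines a $\cp$-structure on $S$ with monodromy $\rho$.

\subsection{Step 3: a coordinate at each puncture}

\begin{prop}\label{prop3}
For the structure of Step 2, each puncture $p$ has a neighborhood biholomorphic to $\{0<|z|<\epsilon\}$, with $p$ at $z=0$, in which, up to a M\"obius map,
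\begin{equation}\label{normal}
f=z^{-\theta}+C\log z .
\end{equation}
Here $2\pi\re\theta>0$ is the sum of the angles of the pieces around $p$, and the constant $C$ is zero unless $\theta\in\Z$.
\end{prop}

\begin{proof}
Let $v\in F_\infty$ lie over $p$, and normalize so that $\beta(v)=\infty$. The cells with vertex $v$ form a sequence $(Q_j)_{j\in\Z}$ in which neighbors share a side ending at $v$. Each $f(Q_j)$ is a piece with a vertex at $\infty$, so it is a Euclidean sector, possibly a half-plane, of some angle $\alpha_j\in(0,2\pi)$. As $f$ preserves orientation, we can number the cells so that these sectors follow one another counterclockwise. A generator $\gamma$ of the stabilizer of $v$ satisfies $\gamma Q_j=Q_{j+m}$ for some $m\geq1$. The map $M=\rho(\gamma)$ fixes $\infty$, and after conjugating by a translation we have
\[
M(w)=\lambda w+b,\qquad\text{where }\lambda=1\text{ or }b=0 .
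\]

We work in a small, simply connected, deleted neighborhood of $v$ in $Q_0\cup\dots\cup Q_m$, and all limits are taken at $v$. Here $f$ is finite and tends to $\infty$, so it has a continuous logarithm $u$, and $\re u\to+\infty$. Moreover $\im u$ is bounded, and its limits along the two sides of $Q_j$ increase by $\alpha_j$ from one to the next. On $Q_0$ we have $e^{u\circ\gamma-u}=\lambda+b/f\to\lambda$. It follows that on $Q_0$
\begin{equation}\label{tau}
u\circ\gamma-u\to\tau,\qquad\text{where } e^\tau=\lambda\ \text{ and }\ \im\tau=\alpha_0+\dots+\alpha_{m-1}>0 .
\end{equation}

Put $c=b/\tau$ and $h(\zeta)=e^\zeta+c\zeta$. Since $\lambda=1$ or $b=0$, we have $h(\zeta+\tau)=M(h(\zeta))$. We claim that near $v$ there is a unique function $\zeta$ with
\begin{equation}\label{zeta}
h(\zeta)=f\qquad\text{and}\qquad\zeta-u\to0,
\end{equation}
and that it is holomorphic. Indeed, for $\zeta=u+s$ the equation reads
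\[
e^s+A+Bs=1,\qquad\text{where } A=cue^{-u}\to0\ \text{ and }\ B=ce^{-u}\to0 .
\]
By the implicit function theorem, for small $(A,B)$ this has a unique solution $s$ near $0$, which is holomorphic in $(A,B)$ and vanishes at $(0,0)$. This proves the claim.

On $Q_0$ we have $h(\zeta+\tau)=M\circ f=f\circ\gamma$, and $(\zeta+\tau)-u\circ\gamma\to0$ by \eqref{tau} and \eqref{zeta}. The uniqueness of $s$ therefore gives $\zeta\circ\gamma=\zeta+\tau$ on $Q_0$ near $v$. A deleted neighborhood of $p$ is obtained from the corners of $Q_0,\dots,Q_m$ at $v$ by identifying the first with the last by $\gamma$. Hence
\[
z=\exp(-2\pi i\,\zeta/\tau)
\]
descends to a nowhere vanishing holomorphic function on such a neighborhood. It has winding number $\pm1$ around $p$, and it has no critical points because $f=h(\zeta)$ has none. Also $z\to0$ at $p$, because $\re\zeta\to+\infty$, $\im\zeta$ is bounded, and $\im\tau>0$.

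These properties make $z$ a coordinate. To see this, take a small closed topological disk $D$ about $p$, and let $0<\epsilon<\min_{\partial D}|z|$. On $U=\{x\in D\setminus\{p\}:|z(x)|<\epsilon\}$, the map $z$ is a proper local biholomorphism to $\{0<|z|<\epsilon\}$, and so a finite covering. Every component of $U$ maps onto the punctured disk, and thus accumulates at $p$. As $U$ contains a connected deleted neighborhood of $p$, it is connected. The winding number then shows that the covering has degree one.

Finally, with $\theta=\tau/2\pi i$ we have $\zeta=-\theta\log z$, and $f=h(\zeta)$ becomes \eqref{normal} with $C=-c\theta$. If $C\neq0$, then $e^\tau=\lambda=1$, so $\theta\in\Z$.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem \ref{thm2}]
Steps 1 and 2 give a $\cp$-structure with monodromy $\rho$. In the coordinate of Proposition \ref{prop3} we have $f'=z^{-\theta-1}(Cz^\theta-\theta)$, and the second factor is holomorphic and non-zero at $0$. Thus $f''/f'+(\theta+1)/z$ is holomorphic at $0$, and
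\begin{equation}\label{pole}
\mathcal{S}(f)=\frac{1-\theta^2}{2z^2}+O\!\left(\frac1z\right).
\end{equation}
So the structure lies in $\mathcal{P}_g(k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $\rho$ is non-degenerate, then by Lemma \ref{frame} and Theorem \ref{thm2} it is the monodromy of a structure in $\mathcal{P}_g(k)$. This structure lies in $\mathcal{P}^\circ_g(k)$ when no peripheral monodromy is the identity.

Conversely, let $f$ be the developing map of a structure in $\mathcal{P}^\circ_g(k)$, and let $X$ be the compact Riemann surface obtained by filling in the punctures. The peripheral monodromies are non-trivial by definition. Suppose that the monodromy is degenerate. Normalize so that $F=\{\infty\}$ in case (a) and $F=\{0,\infty\}$ in case (b), and put
\[
\omega=df\ \text{ in case (a)},\qquad \omega=df/f\ \text{ in case (b)}.
\]
This is a meromorphic $1$-form on $\widetilde S$. It has no zeros, since $dw$ and $dw/w$ have none on $\cp$. Each $\gamma\in\Pi$ multiplies $\omega$ by a non-zero constant, and the constant is $1$ if $\gamma$ is a loop around a puncture.

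Near a puncture, each branch of $\omega$ is therefore single-valued. In the notation of \S\ref{mero} it equals $dz/y_2^2$ or $dz/(y_1y_2)$. The denominator is single-valued, holomorphic, and of polynomial growth in $1/|z|$, so $\omega$ is meromorphic at the puncture. It must have a pole there. Otherwise its primitive, $f$ or $\log f$, would be single-valued, and the peripheral monodromy would be trivial.

Thus $\omega$ has a well-defined divisor on $X$, of degree at most $-k$. Let $\eta$ be a non-zero meromorphic $1$-form on $X$. The branches of $\omega/\eta$ differ by constant factors, so $d\log(\omega/\eta)$ is a meromorphic $1$-form on $X$. Its residues sum to zero, which says that the divisors of $\omega$ and $\eta$ have the same degree $2g-2$. Hence $2g-2\leq-k$, contrary to the assumption $2-2g-k<0$.
\end{proof}

\textit{Remark.} The framed version \cite[Theorem 1.2]{Gup} follows at once. There, a signed structure is a structure in $\mathcal{P}^\circ_g(k)$ together with an arbitrary framing of its monodromy, and a pair $(\rho,\beta)$ is degenerate when $\rho$ is degenerate and $\beta$ takes its values in $F$. The condition on $\beta$ is automatic when no peripheral monodromy is trivial, since all their fixed points then lie in $F$.

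\begin{proof}[Proof of Theorem \ref{thm3}]
As in \cite{Gup}, we use $2\pi$-grafting. Let $\rho$ lie in the image of $\Phi$. By Theorem \ref{thm1} and Lemma \ref{frame}, Steps 1 and 2 apply to it. The polygon $P$ has an even number of sides, hence at least four, so it is cut along some diagonal $d$. Choose a second circular arc with the same endpoints as $f(d)$. The two arcs divide $\cp$ into two lunes. Open $P$ along $d$, and insert two adjacent bigons mapped onto these lunes.

The map on $\partial P$ is unchanged, so we obtain a structure with monodromy $\rho$, and Step 3 shows as before that it lies in $\mathcal{P}^\circ_g(k)$. The sum of $\re\theta$ over the punctures has increased by $2$. Since $\re\theta>0$, equation \eqref{pole} shows that this sum depends only on the structure. Repeating the insertion therefore gives infinitely many distinct points of $\Phi^{-1}(\rho)$.
\end{proof}

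\end{document}
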